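# The binary perceptron: a tight algorithmic scale at negative margin, and density 0.7 at margin zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the asymmetric binary perceptron with margin $\kappa\to-\infty$, Li, Schramm and Zhou left a gap of order $\log^2|\kappa|$ between their algorithm and their hardness result. We close this gap by improving both sides. The threshold for stable algorithms is $\Theta\big(\log|\kappa|/(\kappa^2\Phi(\kappa))\big)$. A linear-time algorithm attains it, and the hardness extends to polynomials of degree $o(N)$. At margin zero we give an efficient algorithm at every density up to $0.7$; the best previous guarantee was $0.327$, and the capacity is $0.833$. We also sharpen the guarantee for $\kappa\to+\infty$.

## 1. Introduction

Let $A$ be an $M\times N$ matrix with independent $\mathcal N(0,1/N)$ entries, where $M/N\to\alpha\in(0,\infty)$. The binary perceptron with margin $\kappa$ asks for a point of
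$$S(A)=\{x\in\{\pm1\}^N: Ax\ge\kappa\mathbf 1\}.$$
The parameters $\alpha,\kappa$ are fixed as $N\to\infty$, and "whp" means with probability tending to one. We write $\Phi,\phi$ for the standard normal distribution function and density, and $d_H$ for Hamming distance. Running times count real arithmetic operations and evaluations of fixed functions.

Let $A_\varepsilon=e^{-\varepsilon}A+\sqrt{1-e^{-2\varepsilon}}\,\tilde A$, where $\tilde A$ is an independent copy of $A$. An algorithm $\mathcal A$ is *stable* if, for every $\delta>0$ and every sufficiently small fixed $\varepsilon>0$, whp $d_H(\mathcal A(A),\mathcal A(A_\varepsilon))\le\delta N$. A randomized algorithm uses the same seed in both runs.

### Previous results

**Large negative margin.** Li, Schramm and Zhou [LSZ] showed that the capacity is asymptotic to $\log 2/\Phi(\kappa)$. They gave an algorithm for $\alpha\le c/(\kappa^2\Phi(\kappa))$. Following [GKPX], they ruled out stable algorithms for $\alpha\ge C\log^2|\kappa|/(\kappa^2\Phi(\kappa))$, and they asked which bound could be improved. Jo and Lee [JL] proved that $1/(\kappa^2\Phi(\kappa))$ is the exact order for online algorithms.

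**Margin zero.** The capacity is $0.833\ldots$ [DS, Hu, Sh], and message-passing heuristics reach about $0.74$ in simulations [BZ]. The proved algorithmic guarantees are $0.005$ [KR], $0.1$ [LSZ] and $0.32747$ [JL]. Zhang and Li [ZL] give numerical evidence that iterated linear programming reaches $0.60$.

**Large positive margin.** The capacity is at most $2/(\pi(\kappa^2+1-o(1)))$ [St]. The algorithm of [LSZ] matches this to first order, and [JL] reaches every $\alpha<2/(\pi(\kappa+\sqrt8)^2)$.

Huang, Sellke and Sun [HSS] characterize, through a stochastic control problem, the empirical laws of $Ax$ attainable by Lipschitz algorithms. As noted in [ZL], the resulting threshold at margin zero has not been evaluated. A companion paper on satisfiability thresholds, including asymptotics for the symmetric perceptron, is announced in [HSS]; I have not seen it. Kızıldağ and Li [KL] prove a logarithmic separation between stable and online algorithms for random matrix discrepancy, and note a parallel with the symmetric perceptron.

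### New results

Put
$$\bar\alpha(\kappa)=\frac{\log|\kappa|}{\kappa^2\,\Phi(\kappa)}.$$
Below, $c>0$ and $\kappa_0<0$ are absolute constants.

**Theorem 1.** If $\kappa\le\kappa_0$ and $\alpha\le c\,\bar\alpha(\kappa)$, then a deterministic stable algorithm finds a point of $S(A)$ whp, in time $O(N^2)$.

**Theorem 2.** Let $\kappa\le\kappa_0$, $\alpha\ge16\,\bar\alpha(\kappa)$ and $\delta=1/(30\kappa^2)$. For all large $N$, every algorithm $\mathcal A$ and every $\varepsilon\in[1/N,\delta]$,
$$\mathbb P\Big(\mathcal A(A)\in S(A),\ \mathcal A(A_\varepsilon)\in S(A_\varepsilon),\ d_H(\mathcal A(A),\mathcal A(A_\varepsilon))\le\delta N\Big)\le e^{-\varepsilon N/26}.\tag{1}$$
Consequently:

1. Every stable algorithm succeeds with probability $o(1)$.
2. If $P:\mathbb R^{M\times N}\to\mathbb R^N$ is a polynomial of degree $o(N)$ with $\mathbb E\|P(A)\|^2=O(N)$, then $P(A)$ lies within Euclidean distance $\sqrt N/(9|\kappa|)$ of $S(A)$ with probability $o(1)$.

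Inequality (1) also covers the stability notion of [GKPX, LSZ]. That notion bounds the Hamming distance by a small multiple of $N$ plus $L\sqrt N\|A-A_\varepsilon\|_F$, and the latter is $O(L\sqrt\varepsilon N)$ whp.

**Theorem 3.** A randomized algorithm finds a point of $S(A)$ whp, in time $O(N^2)$, in each of the following cases:

1. $\kappa=0$ and $\alpha\le0.7$.
2. $\kappa$ is sufficiently large and $\alpha\le 2/(\pi(\kappa^2+3))$.

Theorems 1 and 2 determine the threshold for stable algorithms up to an absolute constant. We do not determine that constant. The numerical part of Theorem 3 consists of about a dozen evaluations of closed formulas, all listed in Section 5.

## 2. The flipping algorithm

Choosing the signs of $\rho N$ fresh columns moves $Ax$ by order $\rho\sqrt N$ in a prescribed direction. Flipping the best $\rho N$ out of $N$ columns moves it by order $\rho\sqrt{N\log(1/\rho)}$, with the same order of noise in the other directions. We use this gain in a multiscale scheme in the style of Kim and Roche [KR].

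We prove a slightly stronger statement, which will also serve as the last step of the algorithms in Theorem 3.

**Proposition 4.** Let $\kappa\le\kappa_0$ and $\alpha\le c\,\bar\alpha(\kappa)$. Given a deterministic vector $b\ge0$ with $\|b\|\le\sqrt N/\kappa^2$, the algorithm below finds $x\in\{\pm1\}^N$ with $Ax\ge\kappa\mathbf 1+b$ whp, uniformly in $b$.

Set $K=|\kappa|$, $\rho=K^{-2}$ and $J=\lfloor\frac12\log_2N\rfloor$. For $1\le j\le J$ put
$$n_j=\lfloor2^{-j}N\rfloor,\qquad k_j=\lfloor\rho n_j\rfloor,\qquad \ell_j=\kappa+2^{-j/4}/K,\qquad a_j=2^{-j}\rho\sqrt N.$$
Fix disjoint blocks of columns of sizes $n_1,\dots,n_J$.

**Algorithm.** Start from $x^0=\mathbf 1$ and $y^0=A\mathbf 1$. For $j=1,\dots,J$:

- Set $v^j=(\ell_j\mathbf 1-y^{j-1})_++a_j\mathbf 1/\sqrt M+b\,1_{\{j=1\}}$ and $u^j=v^j/\|v^j\|$.
- Find the $k_j$ columns of block $j$ with the smallest inner product with $u^j$. Flip their signs in $x^{j-1}$ to obtain $x^j$.
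- Set $y^j=Ax^j-b$.

Output $x^J$. Round $j$ reads only block $j$, so the total time is $O(N^2)$.

**Proof of Proposition 4.**

*Step 1: each round is a push plus Gaussian noise.* Let $s_j$ be the sum of the columns in block $j$. Let $R_j$ be that block with $s_j/n_j$ subtracted from each column. The $s_j$, the $R_j$ and the unused columns are mutually independent. Introduce auxiliary independent variables $\gamma_j\sim\mathcal N(0,\tau_j^2)$, where $\tau_j^2=k_j(1-k_j/n_j)/N$.

Let $\mathcal F_j$ be generated by all the block sums, the unused columns, and $(R_i,\gamma_i)_{i\le j}$. Then $u=u^j$ is $\mathcal F_{j-1}$-measurable. The flipped set $T$ is a function of $R_j^{\mathsf T}u$. The sum of the flipped columns is $(k_j/n_j)s_j+R_j\mathbf 1_T$.

Given $\mathcal F_{j-1}$, the matrix $(I-uu^{\mathsf T})R_j$ is independent of $R_j^{\mathsf T}u$. Therefore
$$g^j=(I-uu^{\mathsf T})R_j\mathbf 1_T+\gamma_ju$$
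has law $\mathcal N(0,\tau_j^2I)$ and is independent of $\mathcal F_{j-1}$. We obtain
$$Ax^j-Ax^{j-1}=\eta^j+\lambda_ju^j,\tag{2}$$
where
$$\eta^j=-2\Big(\frac{k_j}{n_j}s_j+g^j\Big),\qquad\lambda_j=2\gamma_j-2u^{\mathsf T}R_j\mathbf 1_T.$$

Put $\xi^j=y^0+\eta^1+\dots+\eta^j$ and $\delta_j=k_j/N\le2^{-j}K^{-2}$. The rows of $(y^0,\eta^1,\dots,\eta^J)$ are i.i.d. centered Gaussian vectors. Within a row the $\eta^j$ are independent, and $\eta^j$ has variance $4\delta_j$ and covariance $-2\delta_j$ with $y^0$. Hence, within a row,
$$\operatorname{Var}\xi^j=1,\qquad\operatorname{Var}\eta^j=4\delta_j,\qquad\operatorname{Cov}(\xi^j,\eta^j)=2\delta_j.\tag{3}$$

*Step 2: the pushes are large.* Given $\mathcal F_{j-1}$, the score vector $\sqrt N R_j^{\mathsf T}u^j$ is distributed as $n_j$ independent standard normals minus their average. The sum of its $k_j$ smallest entries is a $\sqrt{n_j}$-Lipschitz function of these normals, with mean $-(1+o(1))n_j\phi(\Phi^{-1}(\rho))$. Also, $\sqrt N\gamma_j$ has variance at most $n_j$.

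We have $n_j\ge\lfloor\sqrt N\rfloor$, and $\phi(\Phi^{-1}(\rho))\sim2\rho\sqrt{\log K}$ as $K\to\infty$. For large $K$, Gaussian concentration and a union bound therefore give, whp,
$$\lambda_j\ge3a_j\sqrt{\log K}\qquad\text{for all }j\le J.\tag{4}$$

*Step 3: the deficits are small.* Define, coordinatewise,
$$\Delta^1=(\kappa+1/K-\xi^0)_+,\qquad\Delta^{j+1}=(\kappa+1/K-\xi^j)_+\,1\{\eta^j<\ell_{j+1}-\ell_j\}.$$
Consider one row and take $t=K2^{j/2}$. Then $t(\ell_j-\ell_{j+1})\ge2^{j/4}/7$. By (3) and the exponential Markov inequality,
$$\mathbb P(\eta^j<\ell_{j+1}-\ell_j\mid\xi^j)\le e^{-2^{j/4}/7}\,e^{-2t\delta_j\xi^j+2t^2\delta_j}\le e^{-2^{j/4}/7}\,e^{2|\xi^j|/K+2}.$$
Integrate over $\xi^j=\kappa-w/K$ with $w\ge-1$, using $\phi(\kappa-w/K)\le2K\Phi(\kappa)e^{-w}$. For $K\ge2$, $p\in\{2,4\}$ and $j\ge0$, each coordinate satisfies
$$\mathbb E(\Delta^{j+1}_i)^p\le CK^{-p}\Phi(\kappa)\,e^{-2^{j/4}/7},\tag{5}$$
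with $C$ absolute.

Since $\sup_j4^je^{-2^{j/4}/7}<\infty$, the case $p=2$ gives $\mathbb E\|\Delta^j\|^2\le\frac12a_j^2\log K$ for all $j$, provided $c$ is a small enough absolute constant. Chebyshev's inequality and the case $p=4$ then show that
$$\|\Delta^j\|\le a_j\sqrt{\log K}\qquad\text{for all }j\le J,\tag{6}$$
except with probability $O(N^{-1})\sum_j16^je^{-2^{j/4}/7}=o(1)$.

*Step 4: induction.* On the events (4) and (6), we claim that, coordinatewise,
$$y^j\ge\max(y^{j-1},\ell_j)+\eta^j\qquad(1\le j\le J).\tag{7}$$
Suppose this holds before round $j$. Then $y^{j-1}\ge\xi^{j-1}$, and for $j\ge2$ also $y^{j-1}\ge\ell_{j-1}+\eta^{j-1}$. Thus $(\ell_j-y^{j-1})_+\le\Delta^j$.

As $\|b\|\le2a_1$, it follows that $\|v^j\|\le a_j(\sqrt{\log K}+3)\le\lambda_j$. Since $v^j\ge0$, this gives $\lambda_ju^j\ge v^j$, and (2) yields (7).

Finally, $\ell_J-\kappa\ge N^{-1/8}/K$, while the entries of $\eta^J$ have standard deviation $O(N^{-1/4})$. So (7) gives $y^J\ge\kappa\mathbf 1$ whp. ∎

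**Proof of Theorem 1.** Take $b=0$. Only stability remains to be checked. Given $\delta$, fix $j_0$ with $2^{-j_0}\le\delta/2$. The blocks after $j_0$ contain at most $\delta N/2$ columns, so it suffices to treat the first $j_0$ rounds.

Write $o_\varepsilon$ for a quantity bounded whp by a deterministic function of $\varepsilon$ that tends to $0$ with $\varepsilon$. We have $\|A\|_{\rm op}=O(1)$ whp and $\|A-A_\varepsilon\|_{\rm op}=o_\varepsilon$.

Suppose the vectors $x^{j-1}$ in the two runs differ by $o_\varepsilon\sqrt N$ in norm. Then so do the vectors $v^j$. Since $\|v^j\|\ge a_j$, the vectors $u^j$ differ by $o_\varepsilon$, and the score vectors differ by $o_\varepsilon\sqrt N$.

In both runs the empirical law of the scores tends to $\mathcal N(0,1)$, so the cutoff for flipping tends to $\Phi^{-1}(\rho)$. The limit law has no atom, so the flipped sets differ in $o_\varepsilon N$ places. Induction on $j\le j_0$ finishes the proof. ∎

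## 3. Hardness

We extract a binary tree of solutions from an arbitrary path of solutions. Forbidden trees are the idea behind the branching overlap gap property [HS1], and selecting points successively along a path appears in [We, BH]. The last-exit rule below produces the tree deterministically. It needs neither overlap concentration nor Ramsey theory.

For $l\ge1$ let $R_l=6(1+\operatorname{ord}_2l)$, where $2^{\operatorname{ord}_2l}$ is the largest power of two dividing $l$. Since $\sum_{l<m}\operatorname{ord}_2l\le m$,
$$\sum_{l<m}(R_l+0.1)\le12.1\,m.\tag{8}$$

**Lemma 5.** Let $p_0,\dots,p_n$ be points of a metric space with $d(p_i,p_{i+1})\le0.1$ and $d(p_0,p_n)>12.1\,m$. There is a subsequence $z_1,\dots,z_m$ such that:

- (i) $z_{l+1}$ is within distance $R_l+0.1$ of $\{z_1,\dots,z_l\}$;
- (ii) $d(z_k,z_{k'})>R_l$ whenever $k\le l<k'$.

*Proof.* Set $z_1=p_0$. Given $z_1,\dots,z_l$ with $l<m$, let $i$ be the last index such that $p_i$ is within distance $R_l$ of $\{z_1,\dots,z_l\}$. This index is at least that of $z_l$. By (i) for the earlier points and by (8), $d(p_0,p_i)\le12.1\,m$, so $i<n$.

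Set $z_{l+1}=p_{i+1}$. Then (i) holds. Property (ii) holds because this point and all later selected points have index greater than $i$. ∎

**Proof of Theorem 2.** Let $K=|\kappa|$. Choose a power of two $m\in[K^2,2K^2)$ and an even $n$ with $25\le n\varepsilon\le26$. Let $A^{(0)},\dots,A^{(n)}$ be the stationary Markov chain with transition $A\mapsto A_\varepsilon$. On $\{0,\dots,n\}\times\{\pm1\}^N$ use the metric
$$d\big((i,x),(i',x')\big)=K^2\big(\varepsilon|i-i'|+2d_H(x,x')/N\big).$$
Call $(i,x)$ *feasible* if $x\in S(A^{(i)})$. We first show that
$$\mathbb P\big(\text{some }m\text{ feasible points satisfy (i) and (ii)}\big)\le e^{-N}.\tag{9}$$

*Counting tuples.* A Hamming ball of radius $\theta N$ has at most $(e/\theta)^{\theta N}$ points. In (i) we may take $\theta=(R_l+0.1)/(2K^2)$, for which $e/\theta\le K^2$.

There are $e^{o(N)}$ choices of the time indices and of the earlier points in (i), because $n\le26N$ and $m$ is fixed. By (8), the number of tuples satisfying (i) is at most
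$$\exp\Big(N\Big[\log2+12.1\,\frac{m\log K}{K^2}+o(1)\Big]\Big).\tag{10}$$

*One constraint.* Fix a tuple $z_k=(i_k,x_k)$ satisfying (ii), and let $G_k$ be the first coordinate of $A^{(i_k)}x_k$. These variables are jointly Gaussian with unit variances, and
$$\mathbb EG_kG_{k'}=e^{-\varepsilon|i_k-i_{k'}|}\big(1-2d_H(x_k,x_{k'})/N\big)\le e^{-d(z_k,z_{k'})/K^2}.$$
Suppose $d(z_k,z_{k'})\ge R$. Since $e^{t^2/2}\Phi(-t)$ is decreasing in $t$,
$$\mathbb P(G_k<\kappa,\,G_{k'}<\kappa)\le\mathbb P(G_k+G_{k'}<2\kappa)\le\Phi(\kappa)\exp\Big(-\frac{K^2}2\tanh\frac R{2K^2}\Big).$$
Uniformly for $R\le6\log_2m$, the right side is $(1+o_K(1))\Phi(\kappa)e^{-R/4}$.

Let $k<k'$, and suppose the highest binary digit where $k-1$ and $k'-1$ differ has value $2^j$. Then some multiple $l$ of $2^j$ satisfies $k\le l<k'$, so (ii) allows $R=6(j+1)$. There are $m2^{j-1}$ such pairs, and
$$\sum_{j\ge0}2^{j-1}e^{-3(j+1)/2}<0.202.$$
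For large $K$, Bonferroni's inequality therefore gives
$$\mathbb P\big(\min_kG_k<\kappa\big)\ge0.79\,m\,\Phi(\kappa).$$

*Union bound.* The rows are independent, so all points of the tuple are feasible with probability at most $e^{-0.79\,m\Phi(\kappa)M}$. Multiply by (10), and use $0.79\cdot16=12.64$ and $m\ge K^2$. The result is at most $\exp(N[\log2-0.54\log K+o(1)])$. This proves (9) for large $K$.

*From paths to pairs.* We use a positivity argument of the kind introduced in [HS2]. By conditioning on the seed, assume $\mathcal A$ is deterministic. Let $\chi(A,A_\varepsilon)$ be the indicator of the event in (1), and let $p$ be its expectation.

The function $\chi$ is symmetric and the chain is reversible. Hence the operator
$$(\mathcal Tf)(A)=\mathbb E[\chi(A,A_\varepsilon)f(A_\varepsilon)\mid A]$$
is bounded and self-adjoint on $L^2$. As $n$ is even, the spectral theorem and Jensen's inequality give
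$$\mathbb E\prod_{i<n}\chi(A^{(i)},A^{(i+1)})=\langle1,\mathcal T^n1\rangle\ge\langle1,\mathcal T1\rangle^n=p^n.$$

When the product equals one, the points $p_i=(i,\mathcal A(A^{(i)}))$ are feasible. Their steps are at most $3\delta K^2=0.1$, and $d(p_0,p_n)\ge25K^2>12.1\,m$. Lemma 5 and (9) give $p^n\le e^{-N}$, which proves (1).

*Consequences.* For any set $E$ of matrices, $\mathbb P(A\in E,A_\varepsilon\in E)\ge\mathbb P(A\in E)^2$, because the two matrices can be realized as conditionally i.i.d. Together with (1), and Jensen's inequality over the seed, this proves part 1.

For part 2, let $D\ge1$ bound the degree, and let $p_*$ be the probability in question. Let $\mathcal A(A)$ be a solution nearest to $P(A)$ when one exists. The Hermite expansion gives
$$\mathbb E\|P(A)-P(A_\varepsilon)\|^2\le2\varepsilon D\,\mathbb E\|P(A)\|^2.$$
Suppose $P(A)$ and $P(A_\varepsilon)$ are within $\sqrt N/(9K)$ of their solution sets and of each other. Then the two outputs have Hamming distance at most $N/(36K^2)\le\delta N$. By (1) and Markov's inequality,
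$$p_*^2\le e^{-\varepsilon N/26}+O(\varepsilon D).$$
Take $\varepsilon=(DN)^{-1/2}$. ∎

## 4. From a one-dimensional martingale to an exact solution

The next proposition uses a two-stage message-passing algorithm, following [Mo, ES, MZ]. Condition (c) is the Ising budget constraint of [HSS] for one particular coordinate martingale. Reserving a few columns for a final correction also appears in [DS, JL]. We give a proof because we need this particular form, with exact feasibility.

**Proposition 6.** Let $q\in(0,1)$, $u_0=\sin(\pi q/2)$ and $Z\sim\mathcal N(0,q)$. Let $B$ be an independent Brownian motion started at time $q$. Let $h\ge0$ be a nonconstant Lipschitz function, and let $\sigma_t\in[0,1]$ be progressively measurable for the filtration of $(Z,B)$. Suppose that:

- (a) $\frac\pi2\,\alpha\,\mathbb Eh(Z)^2<u_0$;
- (b) $u_0\,\mathbb Eh'(Z)^2<\frac\pi2\cos(\pi q/2)\,\mathbb Eh(Z)^2$;
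- (c) $\sup_{q\le t<1}\alpha\,\mathbb E(1-\sigma_t)^2/\cos(\pi t/2)<1$;
- (d) $Z+h(Z)+\int_q^1\sigma_t\,dB_t\ge\kappa$ almost surely.

Then a randomized algorithm finds a point of $S(A)$ whp, in time $O(N^2)$.

We use the following standard theorem.

**State evolution** ([BM, JM]; see also [BMN]). Fix finitely many Lipschitz functions $f_k,g_k$ and a standard Gaussian seed $\xi$ of fixed dimension. Define centered Gaussian vectors $(Z_k)$ and $(W_k)$, the latter independent of $\xi$, recursively by
$$X_k=f_k(\xi,W_1,\dots,W_{k-1}),\qquad U_k=g_k(Z_1,\dots,Z_k),$$
$$\mathbb EZ_jZ_k=\mathbb EX_jX_k,\qquad\mathbb EW_jW_k=\mathbb EU_jU_k.$$
Assume both covariance matrices are nonsingular. Give each column an independent seed and iterate, applying functions coordinatewise:
$$x^k=f_k(\xi,w^1,\dots,w^{k-1}),\qquad z^k=Ax^k-\alpha^{-1/2}\sum_{j<k}\mathbb E\Big[\frac{\partial X_k}{\partial W_j}\Big]u^j,$$
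$$u^k=g_k(z^1,\dots,z^k),\qquad w^k=\alpha^{-1/2}A^{\mathsf T}u^k-\alpha^{1/2}\sum_{j\le k}\mathbb E\Big[\frac{\partial U_k}{\partial Z_j}\Big]x^j.$$
Then the joint empirical laws of $(z^k)_k$ and of $(\xi,(w^k)_k)$ converge in probability, in quadratic Wasserstein distance, to the laws of $(Z_k)_k$ and $(\xi,(W_k)_k)$.

In particular, let $Y=\sum_k a_kX_k$ and $y=\sum_k a_kx^k$. Then the empirical law of $y$ tends to that of $Y$, and the empirical law of $Ay$ tends to that of
$$\sum_ka_kZ_k+\alpha^{-1/2}\sum_j\mathbb E\Big[\frac{\partial Y}{\partial W_j}\Big]U_j.\tag{11}$$

**Proof of Proposition 6.** We first show that, for each fixed $\epsilon>0$, one can find a sign vector $x$ with
$$\|(\kappa\mathbf 1-Ax)_+\|\le\epsilon\sqrt N\quad\text{whp}.\tag{12}$$

For $u<1$ let $F_u(s)=2\Phi(s/\sqrt{1-u})-1$. For a standard Brownian motion $\beta$, the process $F_u(\beta_u)=\mathbb E[\operatorname{sign}\beta_1\mid\beta_u]$ is a martingale, and
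$$\mathbb EF_u(\beta_u)^2=\tfrac2\pi\arcsin u,\qquad\mathbb EF_u'(\beta_u)=\sqrt{2/\pi}.\tag{13}$$

*Step 1: the first stage.* Put $f(w)=F_{u_0}(\sqrt{u_0}\,w)$. For a large integer $T$, set
$$X_1=f(\xi_0),\qquad X_{k+1}=f(W_k)\quad(k\le T),\qquad U_k=\frac{h(Z_k)}{\sqrt{\mathbb Eh(Z)^2}}\quad(k\le T+1).$$
Each $W_k$ has variance $1$ and each $Z_k$ has variance $q$.

Let $C_h(\varrho)=\mathbb Eh(Z)h(Z')/\mathbb Eh(Z)^2$, where $Z'$ is a $\varrho$-correlated copy of $Z$. The analogous function for $f$ is $C_f(\varrho)=\frac2{\pi q}\arcsin(u_0\varrho)$. Both are power series with nonnegative coefficients summing to one, and $C_h'(1)=q\,\mathbb Eh'(Z)^2/\mathbb Eh(Z)^2$. Thus $\Psi=C_f\circ C_h$ is increasing and convex on $[0,1]$, with $\Psi(1)=1$. Condition (b) says that $\Psi'(1)<1$.

For $j<k$, the correlation of $Z_j$ and $Z_k$ is $c_j$, where $c_1=0$ and $c_{j+1}=\Psi(c_j)$. The $c_j$ are less than $1$ and increase to $1$. Hence
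$$\mathbb E(Z_T-Z_{T+1})^2\to0\qquad(T\to\infty).\tag{14}$$
The correlation matrix is the positive semidefinite matrix $(c_{\min(j,k)})$ plus a positive diagonal, so it is nonsingular. The same holds for the $W_k$, with $C_h(c_j)$ in place of $c_j$.

*Step 2: discretizing the control.* For a large power of two $n$, put
$$\delta=(1-u_0)/n,\qquad u_j=u_0+j\delta,\qquad t_j=\tfrac2\pi\arcsin u_j,\qquad \Delta B_j=B_{t_j}-B_{t_{j-1}}.$$
Let $\psi_j$ be the conditional expectation, given $(Z,\Delta B_1,\dots,\Delta B_{j-1})$, of the average of $1-\sigma_t$ over $[t_{j-1},t_j]$.

The resulting step processes are orthogonal projections of $1-\sigma$ onto increasing subspaces whose union is dense among square-integrable adapted processes. By the Itô isometry, $\sum_j\psi_j\Delta B_j\to\int(1-\sigma)\,dB$ in $L^2$. Jensen's inequality and (c) give
$$(t_j-t_{j-1})\,\mathbb E\psi_j^2<\frac1\alpha\int_{t_{j-1}}^{t_j}\cos(\pi t/2)\,dt=\frac{2\delta}{\pi\alpha}.\tag{15}$$

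Approximate each $\psi_j$ in $L^2$ by a nonzero bounded Lipschitz function of the same variables, preserving (15). Let $\tau$ be truncation to a large symmetric interval. Choosing $n$ first and these approximations afterwards, we can make
$$\sum_{j\le n-1}\Delta B_j-\sum_{j\le n-2}\psi_j\,\tau(\Delta B_j)\tag{16}$$
arbitrarily close to $\int_q^1\sigma\,dB$ in $L^2$.

*Step 3: the second stage.* Write $X'_j,Z'_j,U'_j,W'_j$ for the variables with index $T+1+j$. Put $Y_0=X_{T+1}$ and $\omega_1=\xi_1$. For $1\le j\le n-1$ define
$$Y_j=F_{u_j}\Big(\sqrt{u_0}\,W_T+\sqrt\delta\sum_{i\le j}\omega_i\Big),\qquad X'_j=Y_j-Y_{j-1},$$
$$U'_j=-\sqrt{\frac{\pi\alpha}{2\delta}}\;\psi_j(Z_{T+1},Z'_1,\dots,Z'_{j-1})\,\tau(Z'_j),\qquad\omega_{j+1}=W'_j+\sqrt{1-\mathbb E(U'_j)^2}\;\xi_{j+1}.$$
All these functions are Lipschitz.

Suppose inductively that $\omega_j$ is standard normal and independent of the variables defining the earlier $X$'s. By the martingale property and (13), $X'_j$ is orthogonal to all earlier $X$'s and has variance $t_j-t_{j-1}$. So $Z'_j\sim\mathcal N(0,t_j-t_{j-1})$ is independent of the earlier $Z$'s.

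Since $\tau$ is odd, $U'_j$ is then orthogonal to all earlier $U$'s, and $0<\mathbb E(U'_j)^2<1$ by (15). So $W'_j$ is independent of the earlier $W$'s, and the induction continues. In particular, the covariance matrices remain nonsingular, and $(Z_{T+1},Z'_1,Z'_2,\dots)$ has the law of $(Z,\Delta B_1,\Delta B_2,\dots)$.

Apply (11) to $Y=Y_{n-1}=X_{T+1}+\sum_jX'_j$. By (13), the limiting law of $Ay$ is that of
$$Z_{T+1}+\lambda h(Z_T)+\sum_{j\le n-1}Z'_j-\sum_{j\le n-2}\psi_j\,\tau(Z'_j),\qquad\lambda^2=\frac{2u_0}{\pi\alpha\,\mathbb Eh(Z)^2}.$$
Here $\lambda>1$ by (a), and $h\ge0$. By (14), (16) and (d), the shortfall of this variable below $\kappa$ can be made arbitrarily small in $L^2$.

Finally, $x=\operatorname{sign}y$ satisfies $\|x-y\|^2/N\le1-\|y\|^2/N\to1-t_{n-1}$, which is small for large $n$. Since $\|A\|_{\rm op}=O(1)$ whp, (12) follows. The number of matrix–vector products does not depend on $N$.

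*Step 4: exact feasibility.* Conditions (a)–(c) are strict. So for some $s>0$ the hypotheses still hold with $h+2s$, $\kappa+2s$ and a slightly larger density.

Split $A=(A^{\rm main},A^{\rm res})$, where $A^{\rm res}$ has $N'=\lfloor\eta N\rfloor$ columns. For small fixed $\eta$ and any $\epsilon>0$, applying (12) to the rescaled main block gives
$$A^{\rm main}x^{\rm main}\ge(\kappa+s)\mathbf 1-b,\qquad b\ge0,\quad\|b\|\le\epsilon\sqrt N\quad\text{whp}.$$
The vector $b$ is independent of $A^{\rm res}$.

Let $\kappa'=-s/\sqrt\eta$. For small $\eta$ we have $\kappa'\le\kappa_0$ and $\alpha/\eta\le c\,\bar\alpha(\kappa')$, because the right side grows exponentially in $1/\eta$. Fix such an $\eta$, and then take $\epsilon$ small. Proposition 4 applies to the matrix $\sqrt{N/N'}A^{\rm res}$, the margin $\kappa'$ and the vector $\sqrt{N/N'}\,b$. It gives $A^{\rm res}x^{\rm res}\ge-s\mathbf 1+b$. Adding the two inequalities completes the proof. ∎

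## 5. An explicit control: proof of Theorem 3

We slow a constraint down in proportion to its remaining slack. The cost of this rule is bounded by a closed formula.

Let $\Lambda_V=e^{\sqrt VG-V/2}$ with $G$ standard normal, and define
$$Q(a,V)=\mathbb E(1-a\Lambda_V)_+^2=\Phi(d)-2a\,\Phi(d-\sqrt V)+a^2e^V\Phi(d-2\sqrt V),\tag{17}$$
where $d=(V/2-\log a)/\sqrt V$. The function $Q$ is convex in $a$. It is nondecreasing in $V$, by Jensen's inequality.

**Lemma 7.** Let $\nu_t>0$ be deterministic, piecewise continuous and locally bounded on $[q,1)$. Let $X_q>0$ be independent of $B$. Suppose $\mathbb Eg(X_q)\le\mathbb Eg(m\Lambda_{V_0})$ for all bounded, Lipschitz, convex, nonincreasing $g$ on $(0,\infty)$. Let
$$dX_t=\sigma_t\,dB_t,\qquad\sigma_t=\min(1,\nu_tX_t).$$
Then $\sigma_t\in[0,1]$, $X_1\ge0$ almost surely, and
$$\mathbb E(1-\sigma_t)^2\le Q\Big(m\nu_t,\;V_0+\int_q^t\nu_s^2\,ds\Big).$$

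*Proof.* On compact subintervals of $[q,1)$ the coefficient is Lipschitz and vanishes at $0$. So there is a unique strong solution, and it stays positive. As $\sigma\le1$, it has a limit $X_1\ge0$.

The bound follows from the classical convex comparison of diffusions [Ha]. Fix $t$, let $v(s)=\int_s^t\nu^2$, and put $H(s,x)=\mathbb E(1-\nu_tx\Lambda_{v(s)})_+^2$. This function is bounded, Lipschitz, convex and nonincreasing in $x$. It solves $H_s+\frac12\nu_s^2x^2H_{xx}=0$.

Since $\sigma_s^2\le\nu_s^2X_s^2$, Itô's formula shows that $H(s,X_s)$ is a supermartingale. Therefore
$$\mathbb E(1-\sigma_t)^2=\mathbb EH(t,X_t)\le\mathbb EH(q,X_q)\le\mathbb EH(q,m\Lambda_{V_0}).$$
The last expression is the stated value of $Q$. ∎

We always take $X_q=Z+h(Z)-\kappa$, so Lemma 7 supplies condition (d). Write $r=1-t$, so that $\cos(\pi t/2)=\sin(\pi r/2)$. The hypotheses of Proposition 6 only weaken as $\alpha$ decreases, so it suffices to check the largest $\alpha$ in each case.

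### 5.1 Margin zero

Let $\alpha=0.7$ and $q=0.76$. Write $Z=\sqrt q\,G$, and define $h$ by
$$Z+h(Z)=\sqrt q\,\Gamma(G),\qquad\Gamma(z)=\begin{cases}e^{(z-1)/3},&z\le1,\\ z,&z\ge1.\end{cases}$$
Then $h$ is nonnegative, nonconstant and Lipschitz.

**Conditions (a) and (b).** Put $I_1=e^{-5/18}\Phi(2/3)\approx0.56621$ and $I_2=e^{-4/9}\Phi(1/3)\approx0.40430$. Gaussian integration gives
$$\mathbb Eh(Z)^2=q\big(I_2-\tfrac23I_1+\Phi(1)+\phi(1)\big)\approx0.84371,$$
$$\mathbb Eh'(Z)^2=\tfrac19I_2-\tfrac23I_1+\Phi(1)\approx0.50879.$$
Also $u_0\approx0.92978$ and $\cos(\pi q/2)\approx0.36812$. To four decimal places, (a) reads $0.9277<0.9298$ and (b) reads $0.4731<0.4879$.

**The initial law.** Let $L(z)=e^{(z-1)/3}$. There is a point $z_*>1$ such that $\Gamma-L$ is nonnegative to its left and nonpositive to its right. Moreover,
$$\mathbb E(\Gamma-L)(G)=\phi(1)-e^{-5/18}\Phi(-2/3)>0.05.$$
Since $\Gamma$ is increasing, every convex nonincreasing $g$ satisfies
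$$g(\Gamma)-g(L)\le g'(\Gamma)(\Gamma-L)\le g'(\Gamma(z_*))(\Gamma-L).$$
The right side has nonpositive expectation. Now $\sqrt q\,L(G)=\sqrt q\,e^{-5/18}\Lambda_{1/9}$, and $\sqrt q\,e^{-5/18}\approx0.66034$. So Lemma 7 applies with $m=0.66$ and $V_0=1/9$.

It remains to choose $a(r)=m\nu_{1-r}$ for $0<r\le0.24$ and to verify (c). The variance parameter in Lemma 7 is
$$V(r)=\frac19+m^{-2}\int_r^{0.24}a(s)^2\,ds.$$

**Condition (c) for $0.075\le r\le0.24$.** Let $a(r)$ interpolate linearly between the values in this table.

| $r$ | $a(r)$ | $V(r)$ is below | $\bar V$ | $Q(a(r),\bar V)$ is below | $\sin(\pi r/2)/0.7$ is above |
|---|---|---|---|---|---|
| 0.24 | 0.285 | 0.112 | 0.136 | 0.524 | 0.525 |
| 0.16 | 0.435 | 0.136 | 0.166 | 0.353 | 0.355 |
| 0.11 | 0.58 | 0.166 | 0.2 | 0.242 | 0.245 |
| 0.075 | 0.72 | 0.2 | 0.2 | 0.163 | 0.167 |

On each of the three intervals, replace $V(r)$ by its maximum over that interval. This maximum is at most the value $\bar V$ listed at either endpoint. The resulting upper bound on $Q(a(r),V(r))$ is convex in $r$, while $\sin(\pi r/2)/0.7$ is concave. The strict inequalities at the endpoints therefore give (c) on this range.

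**Condition (c) for $0<r<0.075$.** Take $a(r)=m/\sqrt{10r}$. Then $V(r)\le v$, where
$$v=0.2+\tfrac1{10}\log(0.075/r).$$
Regard $r$ as a function of $v\ge0.2$, and put $\mathcal R(v)=Q(m/\sqrt{10r},v)/r$. We claim that
$$\mathcal R(v)\le2.18\qquad\text{for all }v\ge0.2.\tag{18}$$
This suffices, because $0.7\cdot2.18=1.526$, while $\sin(\pi r/2)\ge1.56\,r$ on this range.

Let $\mu=v/2-\log(m/\sqrt{10r})$. Then $\mu=\mu_*-9v/2$ for a constant $\mu_*$, and
$$\mathcal R(v)=\frac1{r\sqrt{2\pi v}}\int_0^\infty(1-e^{-z})^2e^{-(z-\mu)^2/(2v)}\,dz.\tag{19}$$

*The range $v\ge0.8$.* Use $-(z-\mu)^2/(2v)\le8v-4(z-\mu)$ and $\int_0^\infty(1-e^{-z})^2e^{-4z}dz=1/60$. This gives
$$\mathcal R(v)\le\frac{7.5\,e^2}{60\,m^4\sqrt{2\pi v}}<\frac{1.943}{\sqrt v}<2.18.$$

*The range $0.2\le v\le0.8$.* Formula (17) gives the following values.

| $v$ | 0.2 | 0.3 | 0.45 | 0.6 | 0.8 |
|---|---|---|---|---|---|
| $\mathcal R(v)$ is below | 1.92 | 2.09 | 2.13 | 2.07 | 1.94 |

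To interpolate between them, expand the square in (19) and use $r=0.075\,e^{2-10v}$. We obtain
$$\mathcal R(v)=v^{-1/2}e^{-v/8}\int e^{-(z-\mu_*)^2/(2v)}\,\Pi(dz),$$
where $\Pi$ is a positive measure that does not depend on $v$. The integral is log-convex in $w=1/v$. Hence, for $v\le0.8$,
$$\frac{d^2}{dw^2}\log\mathcal R\ge-\frac{v^2}2-\frac{v^3}4\ge-0.7\,v^2.$$

Consecutive grid points $v_1<v_2$ satisfy $v_2/v_1\le3/2$. Between them, $\log\mathcal R$ therefore exceeds its larger endpoint value by at most
$$\frac{0.7\,v_2^2}8\Big(\frac1{v_1}-\frac1{v_2}\Big)^2\le\frac{0.7}{32}<0.022.$$
Since $2.13\,e^{0.022}<2.18$, (18) follows. All hypotheses of Proposition 6 hold, which proves part 1 of Theorem 3. ∎

### 5.2 Large positive margin

Take
$$\alpha=\frac2{\pi(\kappa^2+3)},\qquad r_0=1-q=\frac1{2\kappa^2},\qquad m=\frac{0.9}\kappa,\qquad h(z)=(\kappa+m-z)_+.$$
As $\kappa\to\infty$, we have $\mathbb Eh(Z)^2=\kappa^2+2.8+o(1)$ and $u_0=1-O(\kappa^{-4})$. This gives (a). In (b), the left side is at most $1$ and the right side tends to $\pi^2/8>1$.

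Since $X_q\ge m$, Lemma 7 applies with $V_0=0$. Take $\nu^2=1/(10r)$, so that $e^{10V}=r_0/r$. We have $(1-y)_+^2\le\frac{16}{729}y^{-4}$ for $y>0$, and $\mathbb E\Lambda_V^{-4}=e^{10V}$. Hence
$$\alpha\,\mathbb E(1-\sigma_t)^2\le\alpha\cdot\frac{1600}{729}\cdot\frac{r\,r_0}{m^4}\le1.07\,r.$$
For large $\kappa$ and $r\le r_0$ we have $\sin(\pi r/2)\ge1.5\,r$, so (c) holds. Proposition 6 proves part 2 of Theorem 3. ∎
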